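# The exact threshold for Gaussian tails of lacunary sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(n_k)$ be a lacunary sequence for which the equations $an_k-bn_l=h$ have $O(N/g_N)$ nontrivial solutions with $k,l\le N$. Aistleitner, Frühwirth and Prochno proved that, for a trigonometric polynomial $f$, the normalized sum $\sum_{k\le N}f(n_kx)$ has Gaussian tails up to $(1-\varepsilon)\sqrt{2\log g_N}$. We show that the Gaussian range of a fixed polynomial is always larger, and we determine it. For polynomials with $d$ frequencies the threshold is $t^2=\frac d{d-1}(2\log g_N+\log\log g_N)+O(1)$. For each individual $f$ in a class containing all Hölder functions and all functions of bounded variation, we find the optimal leading constant and the optimal Diophantine exponent in the law of the iterated logarithm. The main tool is a Gaussian mixture formula for the tails, valid for every lacunary sequence up to $t=N^{1/120}$.

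## 1. Introduction

Let $\mathbb P$ and $\mathbb E$ refer to Lebesgue measure on $\mathbb T=\mathbb R/\mathbb Z$. Write $e(x)=e^{2\pi ix}$, and let $\bar\Phi=1-\Phi$ be the standard normal tail.

Call $f\sim\sum_a c_ae(ax)$ *admissible* if it is real and bounded, $c_0=0$, $\|f\|_2=1$, and for some $\alpha>0$
$$\Big(\sum_{|a|\ge y}|c_a|^2\Big)^{1/2}=O(y^{-\alpha}).$$
After centring and normalization, this covers trigonometric polynomials, Hölder functions and functions of bounded variation.

For $q\ge1$, let $\mathcal L_q$ be the class of sequences of positive integers with $\inf_k n_{k+1}/n_k>q$. Thus $\mathcal L_1$ consists of all Hadamard lacunary sequences. Put
$$S_N(x)=\sum_{k\le N}f(n_kx),\qquad R_N(t)=\frac{\mathbb P(S_N\ge t\sqrt N)}{\bar\Phi(t)}.$$
For integers $a,b\ge1$ put
$$L(N,a,b)=\sup_{h\in\mathbb Z}\#\{k,l\le N: an_k-bn_l=h\},$$
where $h=0$ is excluded if $a=b$. Throughout, $g=g_N$ satisfies $1\le g_N\le N$ and $g_N\to\infty$, and both $g_N$ and $N/g_N$ are nondecreasing.

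### 1.1 Known results

Aistleitner and Berkes [2] showed that $L(N,a,b)=o(N)$ is the optimal condition for the central limit theorem. The best result I know on tails under Diophantine conditions is due to Aistleitner, Frühwirth and Prochno [5]:

* If $f$ is a trigonometric polynomial and $L(N,a,b)=O(N/g_N)$, then $R_N(t)\to1$ uniformly for $0\le t\le(1-\varepsilon)\sqrt{2\log g_N}$.
* If also $N/g_N\to\infty$, then for each $\varepsilon>0$ this can fail at $(1+\varepsilon)\sqrt{2\log g_N}$, along a subsequence of $N$. The number of frequencies in their example tends to infinity as $\varepsilon\to0$.

Aistleitner [1] proved the law of the iterated logarithm (LIL) for $f$ of bounded variation when $g_N=(\log N)^\gamma$ with $\gamma>1$. By [4], no $\gamma<1$ suffices for polynomials of arbitrary degree. The case of bounded degree is explicitly left open there.

Moderate deviation principles, which concern only the logarithm of the tail, are known for pure cosine sums [3] and under stronger arithmetic assumptions [10].

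### 1.2 New results

Below, $c,C>0$ denote constants independent of $N$ and $t$, and $N$ is sufficiently large.

**Theorem 1.** *Let $d\ge2$ and*
$$\Theta_N(t)=\frac1{g_N(1+t)}\exp\Big(\frac{d-1}{2d}t^2\Big).$$

*(a) Let $f$ be an admissible trigonometric polynomial with at most $d$ positive frequencies, for example one of degree at most $d$. Let $(n_k)\in\mathcal L_1$ satisfy $L(N,a,b)=O(N/g_N)$ whenever $c_ac_b\neq0$. Then*
$$|R_N(t)-1|\le Cg_N^{-c}+C\Theta_N(t)\qquad(0\le t\le N^{1/120}).$$

*(b) Let $f(x)=\sqrt{2/d}\sum_{j=0}^{d-1}\cos(2\pi2^jx)$. There is $(n_k)\in\mathcal L_1$ with $L(N,a,b)=O_{a,b}(N/g_N)$ for all $a,b$, such that*
$$R_N(t)-1\ge c\,\Theta_N(t)-Cg_N^{-c}\qquad(0\le t\le N^{1/120}).$$

So under the hypotheses of [5], $R_N(t)\to1$ uniformly in the range
$$t^2\le\frac d{d-1}\big(2\log g_N+\log\log g_N\big)+y_N,$$
whenever $y_N\to-\infty$. For the example in (b), the ratio at the end of this range stays bounded away from $1$ if $y_N$ is bounded. It tends to infinity if $y_N\to+\infty$ and $t\le N^{1/120}$.

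The threshold of an individual function is governed by a variational constant. For positive integers $\nu_1<\dots<\nu_M$ and $\theta\in\mathbb T^M$, put
$$\mathcal V_\nu(\theta)=\int_0^1\Big(\sum_{j\le M}f(\nu_jy+\theta_j)\Big)^2dy,\qquad K_q(f)=\sup\frac{\mathcal V_\nu(\theta)}M.$$
The supremum is over all $M$, all $\theta$, and all $\nu$ with $\nu_{j+1}/\nu_j>q$. Clearly $K_q(f)\ge1$. We show in Section 2 that $K_q(f)<\infty$ for $q>1$, and that
$$K_1(f)\le2\Big(\sum_{a\ge1}|c_a|\Big)^2,\tag{1}$$
with equality if all nonzero $c_a$, $a\ge1$, have the same argument.

**Theorem 2.** *Let $f$ be admissible, $q\ge1$ and $1<K<\infty$.*

*(a) Suppose that $K\ge K_q(f)$, that $(n_k)\in\mathcal L_q$, and that for some constants $C_1,C_2\ge0$*
$$L(N,a,b)\le C_1(ab)^{C_2}N/g_N\qquad\text{whenever }c_ac_b\ne0.\tag{2}$$
*Then*
$$|R_N(t)-1|\le Cg_N^{-c}+\frac C{g_N}\exp\Big(\frac{K-1}{2K}t^2\Big)\qquad(0\le t\le N^{1/120}).$$

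*(b) If $K<K_q(f)$, there is $(n_k)\in\mathcal L_q$ with $\sup_{a,b}L(N,a,b)=O(N/g_N)$ and*
$$R_N(t)\ge\frac c{g_N}\exp\Big(\frac{K-1}{2K}t^2\Big)\qquad(1\le t\le N^{1/120}).$$

Hence, if $K_q(f)>1$, the threshold of $f$ over the class $\mathcal L_q$ is, up to a factor $1\pm\varepsilon$,
$$\sqrt{\frac{2\log g_N}{1-1/K_q(f)}}.$$
This includes the case $K_1(f)=\infty$, since every lacunary sequence lies in some $\mathcal L_q$ with $q>1$. By (1), the polynomial $\sqrt{2/d}\sum_{a\le d}\cos2\pi ax$ has $K_1=d$. So the factor $d/(d-1)$ is also optimal among polynomials of degree $d$.

**Theorem 3.** *Let $f$ be admissible, $q\ge1$ and $0<\gamma\le1$. Put $\ell(x)=\limsup_N S_N(x)/\sqrt{2N\log\log N}$.*

*(a) If $(n_k)\in\mathcal L_q$ and $L(N,a,b)=O_{a,b}(N/(\log N)^\gamma)$ whenever $c_ac_b\ne0$, then, with the convention $0\cdot\infty=0$,*
$$1\le\ell\le\max\Big\{1,\sqrt{(1-\gamma)K_q(f)}\Big\}\quad\text{a.e.}$$

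*(b) If $\gamma<1$ and $1<K<K_q(f)$, some such sequence has $\ell\ge\sqrt{(1-\gamma)K}$ a.e.*

Thus the classical LIL is guaranteed exactly when $\gamma\ge1-1/K_q(f)$. For degree $d\ge2$ the optimal exponent is $1-1/d$, endpoint included. This settles the case left open in [4].

All three theorems come from a formula that needs no Diophantine hypothesis. Call $(k,l,a,b)$, with $a,b\in\mathbb Z\setminus\{0\}$, a *resonance* if
$$|an_k-bn_l|<\tfrac12\min(n_k,n_l).$$
Its *term* is $c_a\overline{c_b}\,e((an_k-bn_l)x)$, its *weight* is $|c_ac_b|$, and its *height* is $\max(|a|,|b|)$. The *variance function* $v_N(x)$ is $1/N$ times the sum of the terms of all resonances with $k,l\le N$.

For $t>0$ put $\Psi_t(v)=\bar\Phi(t/\sqrt v)$ if $v>0$, and $\Psi_t(v)=0$ otherwise. This is nondecreasing in $v$.

**Theorem 4.** *Let $f$ be admissible, $n_{k+1}/n_k\ge q_0>1$, and $H=N^{1/60}$. Let $A\subset\mathbb T$ be a union of at most $n_1$ intervals, for example $A=\mathbb T$. Then for all $t\ge1/H$,*
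$$\mathbb P\big(A\cap\{S_N\ge t\sqrt N\}\big)=\big(1+O(1/H)\big)\int_A\Psi_t(v_N(x))\,dx+O(e^{-H}).$$
*The constants depend only on $f$ and $q_0$.*

Gaussian variance mixtures are known as limit laws for special sequences, starting with the Erdős–Fortet example; see [7]. It was suggested in [4, 5] that two-term equations may cease to govern the tails beyond $\sqrt{2\log N}$. Theorem 4 shows that they determine the tails asymptotically at least up to $N^{1/120}$. I have not optimized this exponent.

### 1.3 Method

The variance function depends on all scales of $x$, so it is not known at the start of a martingale argument. Its Fourier coefficients, however, have bounded $\ell^1$ norm, so it can be estimated from a few random bits. Conditioning on these bits multiplies Lebesgue measure by a polynomial whose spectrum meets few dyadic scales. After conditioning, the total variance is known, and almost all summands can still be treated by Lindeberg's replacement method.

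The sampling is a variant of Maurey's empirical method; compare [8]. The count of scales is a lemma of Goemans (see [11]), which we reprove. The sumset argument in Section 4 follows Halász [9]. The examples develop the perturbations of the Erdős–Fortet example used in [4, 5].

## 2. The variance function

Let $n_{k+1}/n_k\ge q_0>1$. In a resonance, $a$ and $b$ have the same sign. For fixed $k\ge l$, each of $a,b$ determines the other, and $|b|\ge n_k/(2n_l)$. By Cauchy–Schwarz, summing over the resonances with these $k,l$ gives
$$\sum|c_ac_b|\le C(n_l/n_k)^\alpha\le Cq_0^{-\alpha(k-l)},\qquad\sum_{\text{height}\ge y}|c_ac_b|\le Cy^{-\alpha}.\tag{3}$$
Taking the geometric mean of these bounds and summing over $k,l\le N$, we get
$$\text{the resonances of height}\ge y\text{ have total weight}\le CNy^{-\alpha/2}.\tag{4}$$
So the series for $v_N$ converges absolutely and $|v_N|\le C$. The symmetry $(a,b)\mapsto(-a,-b)$ shows that $v_N$ is real. The *diagonal* resonances, those with $k=l$, have $a=b$ and contribute exactly $1$ to $v_N$.

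By Parseval's identity,
$$\mathcal V_\nu(\theta)=\sum_{j,j'}\ \sum_{a\nu_j=b\nu_{j'}}c_a\overline{c_b}\,e(a\theta_j-b\theta_{j'}).\tag{5}$$
By (3), $\mathcal V_\nu$ is continuous and $K_q(f)<\infty$ for $q>1$.

To prove (1), note that the harmonics $\pm a$ contribute a function of $L^2$ norm $|c_a|\sqrt{2M}$ to $\sum_jf(\nu_jy+\theta_j)$, and apply the triangle inequality. For the equality case take $\theta=0$, so that all terms in (5) are nonnegative. Let the $\nu_j$ be the numbers $\prod_{p\le r}p^{e_p}$, with $p$ prime and $0\le e_p<s$. For $1\le a,b\le r$, the equation $a\nu_j=b\nu_{j'}$ has $(1-O_r(1/s))M$ solutions. Let $s\to\infty$ and then $r\to\infty$.

We use Azuma's inequality [6] in the following form.

**Lemma 5.** *Let $E_1,\dots,E_n$ be real trigonometric polynomials with mean zero and $|E_i|\le\Lambda$. Suppose every frequency of $E_i$ exceeds, in absolute value, the sum of the degrees of $E_1,\dots,E_{i-1}$. Then*
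$$\mathbb P\Big(\Big|\sum_iE_i\Big|\ge y\Big)\le2\exp\big(-y^2/(2n\Lambda^2)\big)\qquad(y>0).$$

*Proof.* Every nonempty product of distinct $E_i$ has mean zero. By convexity, $e^{sE_i}\le\cosh(s\Lambda)+E_i\sinh(s\Lambda)/\Lambda$. Hence $\mathbb Ee^{s\sum E_i}\le\cosh^n(s\Lambda)\le e^{ns^2\Lambda^2/2}$. Apply Markov's inequality. ∎

Fix the parameters
$$H=N^{1/60},\qquad D=\lceil e^{H^2}\rceil,\qquad m=\lceil H^3\rceil,\qquad\epsilon=H^{-7}.$$
A quantity is *negligible* if it is $O(e^{-cH^2})$. Multiplication by a fixed power of $N$ preserves negligibility.

Let $f_D=\sum_{|a|\le D}c_ae(a\,\cdot)$. Then $\|f-f_D\|_2$ is negligible, and $\|f_D\|_\infty\le C\log D\le CH^2$.

Let $w_j$ be $1/N$ times the sum of the terms of the resonances with $\max(k,l)=j$, $|k-l|<m$ and height at most $D$. Put $W_j=w_1+\dots+w_j$ and $W_0=0$. By (3) and (4), $|w_j|\le C/N$ and $\|W_N-v_N\|_\infty$ is negligible.

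**Lemma 6.** *There is a trigonometric polynomial $\tilde v\ge0$ with the following properties.*

*(i) Outside a set of negligible measure, $|v_N-\tilde v|\le\epsilon$ and $W_j\le W_N+\epsilon$ for all $0\le j\le N$.*

*(ii) If $1\le q<q_0$, then $\tilde v\le K_q(f)+\epsilon$ for large $N$.*

*(iii) If $f$ has at most $d$ positive frequencies, then $N\tilde v$ is the sum of the terms of a set of resonances that contains the diagonal ones and has total weight at most $dN$.*

*Proof.* Split $\{1,\dots,N\}$ into consecutive blocks $I$ of length $B=\lceil H^8\rceil$, the last possibly shorter. Apply Dirichlet's simultaneous approximation theorem to the numbers $n_k/n_{\min I}$, $k\in I$. It gives an integer $1\le Q\le(5D)^B$ and positive integers $\nu_k$ such that, with $T=n_{\min I}/Q$,
$$|n_k/T-\nu_k|\le1/(5D)\qquad(k\in I).$$
In particular, $\nu_{k+1}/\nu_k\ge q_0(1-O(1/D))$.

Let $k,l\in I$ and $0<|a|,|b|\le D$. If $a\nu_k=b\nu_l$, then $|an_k-bn_l|\le2T/5$, so $(k,l,a,b)$ is a resonance. Otherwise $|an_k-bn_l|\ge3T/5$. Hence the resonances inside $I$ of height at most $D$ sum to $V_I+E_I$, where those with $a\nu_k=b\nu_l$ give, as in (5),
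$$V_I(x)=\int_0^1\Big(\sum_{k\in I}f_D(\nu_ky+n_kx)\Big)^2dy\ge0.$$
The remainder $E_I$ is real, satisfies $|E_I|\le CB$, and has its spectrum in
$$e^{-CH^{10}}n_{\min I}\le|h|\le n_{\max I}.$$
Put $\tilde v=N^{-1}\sum_IV_I$.

Number the blocks and sort them into $m$ classes by their number modulo $m$. The $n_k$ in successive blocks of one class differ by a factor at least $q_0^{(m-1)B}\ge e^{cH^{11}}$. So Lemma 5 applies within each class. It shows that any given sum of $E_I$ from one class exceeds $\epsilon N/(4m)$ in absolute value with probability at most
$$2\exp\big(-c\epsilon^2N/(m^2B^2)\big)\le2e^{-cH^{24}}.$$
By a union bound, outside a negligible set we have $|\sum_{I\subset(j,N]}E_I|\le\epsilon N/4$ for all $j$.

By (3), the resonances joining different blocks have total weight $O(N/B)$. Those with an index in one given block have weight $O(B)$, and those with $|k-l|\ge m$ have negligible weight. Therefore
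$$N(W_N-W_j)=\sum_{I\subset(j,N]}(V_I+E_I)+O(B+N/B).$$
Since $B+N/B=o(\epsilon N)$ and $V_I\ge0$, this proves (i).

For (ii), note that $\nu_{k+1}/\nu_k>q$ for large $N$. Hence $\sqrt{V_I}\le\sqrt{K_q(f)|I|}+|I|\,\|f-f_D\|_2$, which gives (ii).

For (iii), we have $f_D=f$ for large $N$. The $\nu_k$ in a block are distinct, so each $h\neq0$ has at most $d$ representations $h=a\nu_k$ with $c_a\ne0$. The total weight in $V_I$ is therefore
$$\sum_h\Big(\sum_{a\nu_k=h}|c_a|\Big)^2\le d\sum_{k\in I}\sum_a|c_a|^2=d|I|.\qquad∎$$

## 3. Proof of Theorem 4

We may assume that $N$ is large in terms of $f$ and $q_0$. Put $F(y)=\bar\Phi(y)+e^{-H}$. Then
$$|F^{(j)}(y)|\le CH^{j/2}F(y)\qquad(y\in\mathbb R,\ 1\le j\le4).\tag{6}$$
Indeed, $|F^{(j)}(y)|\le C(1+|y|)^{j-1}e^{-y^2/2}$. This is at most $CH^{j/2}\bar\Phi(y)$ for $|y|\le2\sqrt H$, and at most $Ce^{-H}$ otherwise.

**Lemma 7.** *If $t\ge1/H$, $|t'-t|\le5H^{-3}$ and $|v'-v|\le5\epsilon$, then*
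$$\Psi_{t'}(v')=(1+O(1/H))\Psi_t(v)+O(e^{-H}).$$

*Proof.* If $v\le t^2/(16H)$, then $v'\le t'^2/(4H)$, and both values are at most $e^{-2H}$. Otherwise $v\ge H^{-3}/16$ and $y=t/\sqrt v\le4\sqrt H$. Then $y'=t'/\sqrt{v'}$ satisfies $y'=y(1+O(H^{-2}))=y+O(H^{-3/2})$. By (6), $F(y')/F(y)=1+O(1/H)$. ∎

**Step 1: revealing the variance.** Taking the real part of each nonzero term, write
$$W_N(x)=\sum_j\gamma_j\cos(2\pi h_jx+\phi_j),\qquad\gamma_j>0,\quad h_j\in\mathbb Z,\quad\Gamma:=\sum_j\gamma_j\le C.$$
Let $J=\lceil H^{16}\rceil$, and enlarge the probability space as follows. Given $x$, draw independent pairs $(j_1,\eta_1),\dots,(j_J,\eta_J)$, each equal to $(j,\pm1)$ with probability
$$\frac{\gamma_j}{2\Gamma}\big(1\pm\cos(2\pi h_jx+\phi_j)\big).$$
Let $\omega$ denote the sample, and put $\hat v=\Gamma J^{-1}\sum_i\eta_i$. Then $\mathbb E[\hat v\mid x]=W_N(x)$. By Hoeffding's inequality, $\mathbb P(|\hat v-W_N|>\epsilon)\le2\exp(-J\epsilon^2/(2\Gamma^2))$, which is negligible.

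Put $X_k=f_D(n_kx)/\sqrt N$ and $s_k=X_1+\dots+X_k$, with $s_0=0$. Let $\mathcal G$ be the event on which
$$|\hat v-W_N|\le\epsilon,\qquad\max_{0\le k\le N}W_k\le W_N+\epsilon,\qquad|s_N-S_N/\sqrt N|\le H^{-3}.$$
By the preceding bound, Lemma 6 and Chebyshev's inequality, $\mathbb P(\mathcal G^c)$ is negligible.

By Bayes' formula, the conditional density $G_\omega$ of $x$ given $\omega$ is proportional to $\prod_i(1+\eta_i\cos(2\pi h_{j_i}x+\phi_{j_i}))$. Its spectrum lies in the symmetric set
$$\Sigma=\Big\{\sum_{i\le J}e_ih_{j_i}:e_i\in\{-1,0,1\}\Big\}.$$

**Step 2: few indices are affected.** We claim that $\Sigma$ meets only $O(J\log J)$ of the intervals $[2^u,2^{u+1})$, $u\ge0$.

Suppose it meets $2p$ of them. Then it contains positive numbers $\sigma_1,\dots,\sigma_p$ with $\sigma_{i+1}>2\sigma_i$. Their $2^p$ subset sums are distinct, and each has the form $\sum e_ih_{j_i}$ with integers $|e_i|\le p$. So $2^p\le(2p+1)^J$, which proves the claim.

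Given $\omega$, call $k\le N$ *good* if $k>2m$ and $\Sigma$ misses the band $[n_{k-m}/4,\,4Dn_k]$. Otherwise call $k$ *bad*. If the bands of $k<k'$ meet the same dyadic interval, then $n_{k'-m}\le32Dn_k$, so $k'-k\le2m$. Hence the number of bad indices is $O(mJ\log J)=O(H^{20})$.

**Step 3: telescoping.** Let $\tau=t\pm5H^{-3}$, and for $r\ge\epsilon$ put
$$U(s,r)=F\big((\tau-s)/\sqrt r\big).$$
Then $U_r=\frac12U_{ss}$. With $\lambda=\sqrt{H/\epsilon}=H^4$, (6) gives
$$|\partial_s^i\partial_r^jU|\le C\lambda^{i+2j}U\qquad(i+2j\le4).\tag{7}$$
In particular, $U$ changes by a bounded factor when $s$ changes by $O(1/\lambda)$ and $r$ by $O(1/\lambda^2)$.

Let $\chi(x)=\max(0,1-Dn_1\operatorname{dist}(x,A))$. It has Lipschitz constant at most $Dn_1$, and $\|\chi-1_A\|_1\le2/D$. Define
$$r_k=\max(\epsilon,\ \hat v+3\epsilon-W_k),\qquad z_k=(s_k,r_k),\qquad u_k=\mathbb E[\chi U(z_k)\mid\omega].$$
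We have $|X_k|\le CH^{-28}$ and $|r_k-r_{k-1}|\le C/N$. So by (7), for every $k$,
$$|u_k-u_{k-1}|\le CH^{-24}u_{k-1}.\tag{8}$$

Now let $k$ be good, and put $\mu=H^{-21}$. For $k-2m\le j\le k$ we have $|s_j-s_k|\le C\mu/\lambda$ and $|r_j-r_k|\le C\mu^2/\lambda^2$. On $\mathcal G$, the second entry in the maximum defining $r_j$ is always at least $\epsilon$, so $r_k-r_{k-1}=-w_k$. Write $U^*=U(z_{k-1})$. On $\mathcal G$, Taylor's formula and (7) give
$$\begin{aligned}
U(z_k)-U(z_{k-1})&=U_s(z_{k-1})X_k+\tfrac12U_{ss}(z_{k-1})(X_k^2-w_k)+O(\mu^3U^*),\\
U_s(z_{k-1})&=U_s(z_{k-m})+U_{ss}(z_{k-m})(s_{k-1}-s_{k-m})+O(\lambda\mu^2U^*),\\
U_{ss}(z_j)&=U_{ss}(z_{k-2m})+O(\lambda^2\mu U^*)\qquad(j=k-1,\ k-m).
\end{aligned}$$
Put $Y_k=X_k^2+2X_k(s_{k-1}-s_{k-m})-w_k$. Combining the three lines,
$$U(z_k)-U(z_{k-1})=U_s(z_{k-m})X_k+\tfrac12U_{ss}(z_{k-2m})Y_k+O(\mu^3U^*)+O(1_{\mathcal G^c}).\tag{9}$$
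This also holds off $\mathcal G$, since every term in it is $O(1)$.

We claim that the two main terms of (9), multiplied by $\chi$, have negligible conditional expectation given $\omega$. The function $w_k$ is exactly the resonant part of $X_k^2+2X_k(s_{k-1}-s_{k-m})$. So $Y_k$ has its spectrum in $n_{k-m}/2\le|h|\le2Dn_k$.

For fixed $\omega$, the number $\hat v$ is constant. By Bernstein's inequality and (7), for $j\ge1$ the functions $\chi U_s(z_j)$ and $\chi U_{ss}(z_j)$ of $x$ have Lipschitz constant $O(N^2Dn_j)$. Jackson's theorem says that a function on $\mathbb T$ with Lipschitz constant $\Lambda$ is uniformly within $O(\Lambda/y)$ of a trigonometric polynomial of degree at most $y$.

Thus, with negligible uniform error $O(N^2Dq_0^{-m})$, we may replace

* $\chi U_s(z_{k-m})$ by a polynomial $p_1$ of degree at most $n_k/2$;
* $\chi U_{ss}(z_{k-2m})$ by a polynomial $p_2$ of degree at most $n_{k-m}/4$.

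Both $p_1X_k$ and $p_2Y_k$ have their spectrum in $n_{k-m}/4\le|h|\le4Dn_k$. Since $k$ is good, they are orthogonal to $G_\omega$. This proves the claim. So for good $k$,
$$|u_k-u_{k-1}|\le CH^{-63}u_{k-1}+C\,\mathbb P(\mathcal G^c\mid\omega)+Ce^{-cH^2}.\tag{10}$$

Use (8) for bad $k$ and (10) for good $k$. The relative errors add up to $O(H^{20}H^{-24}+NH^{-63})=O(H^{-3})$. Iterating over $k$ and then averaging over $\omega$, we obtain
$$\mathbb E[\chi U(z_N)]=(1+O(H^{-3}))\,\mathbb E[\chi U(z_0)]+O(e^{-cH^2}).\tag{11}$$

**Step 4: conclusion.** On $\mathcal G$ we have $|r_0-v_N|\le5\epsilon$. So Lemma 7 gives
$$U(z_0)=(1+O(1/H))\Psi_t(v_N)+O(e^{-H}).$$
Also $r_N\le4\epsilon$ on $\mathcal G$, so $4H^{-3}/\sqrt{r_N}\ge2\sqrt H$. Let $\mathcal E=\{S_N\ge t\sqrt N\}$. Since $\bar\Phi(2\sqrt H)\le e^{-2H}$, on $\mathcal G$ we get
$$U(z_N)\ge1_{\mathcal E}\quad\text{for }\tau=t-5H^{-3},\qquad U(z_N)\le1_{\mathcal E}+2e^{-H}\quad\text{for }\tau=t+5H^{-3}.$$
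Insert these bounds in (11) and replace $\chi$ by $1_A$. This proves Theorem 4. ∎

Call a function $v$ a *version* of $v_N$ if $|v-v_N|\le2\epsilon$ outside a negligible set. By Lemma 7, Theorem 4 holds with any version in place of $v_N$. By Lemma 6, $\tilde v$ is a version. So is $\min(v_N,K)$, if $(n_k)\in\mathcal L_q$ and $K\ge K_q(f)$.

## 4. The Gaussian range

For fixed $K\ge1$, uniformly in $t>0$,
$$\Psi_t(K)\asymp(1+t)^{-1}e^{-t^2/(2K)}.\tag{12}$$

**Lemma 8.** *Let $v$ be a version of $v_N$ with $\mathbb E|v-1|^p=O(1/g)$ for some fixed $p\ge2$. Fix $1<\kappa_1<\kappa_2$. Then for $1/H\le t\le\sqrt H$,*
$$\mathbb P(S_N\ge t\sqrt N)=(1+O(g^{-c}))\bar\Phi(t)+O\Big(\frac{\Psi_t(\kappa_2)}g\Big)+(1+O(1/H))\,\mathbb E[\Psi_t(v);\,v>\kappa_1].$$

*Proof.* Put $u=2(1+t^2)$. On $[\frac12,\frac32]$ the logarithmic derivative of $\Psi_t$ is $O(u)$. So $\Psi_t(v)=(1+O(u|v-1|))\bar\Phi(t)$ when $|v-1|\le1/u$. The moment bound gives
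$$\mathbb E|v-1|=O(g^{-1/p}),\qquad\mathbb P(|v-1|>1/u)=O(u^p/g),\qquad\mathbb P(v>\kappa_1)=O(1/g).$$
Hence
$$\mathbb E[\Psi_t(v);\,v\le\kappa_1]=\bar\Phi(t)+O\big(ug^{-1/p}\bar\Phi(t)+u^pg^{-1}\Psi_t(\kappa_1)\big).$$
Distinguishing whether $u\le g^{1/(2p)}$ shows that $ug^{-1/p}\le g^{-1/(2p)}+u^{2p}/g$. By (12), $u^{2p}\Psi_t(\kappa_1)=O(\Psi_t(\kappa_2))$. Now apply Theorem 4, noting that $e^{-H}=O(\bar\Phi(t)/H)$ and $1/H\le g^{-1/60}$. ∎

It suffices to prove Theorems 1(a) and 2(a) for $1/H\le t\le\sqrt H=N^{1/120}$. Indeed, for $0\le t<1/H$,
$$\mathbb P(S_N\ge\sqrt N/H)\le\mathbb P(S_N\ge t\sqrt N)\le1-\mathbb P(-S_N\ge\sqrt N/H),$$
and the case $t=1/H$, applied to $\pm f$, shows that both bounds are $\frac12+O(g^{-c})$.

**Proof of Theorem 2(a).** Write $v_N-1=\sum_{j\ge0}\xi_j$, where $\xi_j$ collects the off-diagonal resonances of height in $[2^j,2^{j+1})$. By (4) and (2), its Fourier coefficients satisfy
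$$\|\hat\xi_j\|_{\ell^1}\le C2^{-\alpha j/2},\qquad\|\hat\xi_j\|_{\ell^\infty}\le C2^{(2C_2+2)j}/g.$$
For a large fixed $p\ge2$, it follows that
$$\mathbb E|\xi_j|^p\le\|\xi_j\|_\infty^{p-2}\|\xi_j\|_2^2\le\|\hat\xi_j\|_{\ell^1}^{p-1}\|\hat\xi_j\|_{\ell^\infty}\le C2^{-j}/g.$$
By Minkowski's inequality, $\mathbb E|v_N-1|^p=O(1/g)$. The same then holds for $v=\min(v_N,K)$.

Apply Lemma 8 to $v$ with $\kappa_2=K$. The last term is $O(\Psi_t(K)/g)$. Divide by $\bar\Phi(t)$ and use (12). ∎

**Proof of Theorem 1(a).** By Lemma 6(iii) and the Diophantine hypothesis,
$$\tilde v=1+\sum_{h\ge0}\gamma_h\cos(2\pi hx+\phi_h),\qquad0\le\gamma_h\le C/g,\qquad\sum_h\gamma_h\le d-1.$$
So $\sum\gamma_h^2=O(1/g)$, and Lemma 8 applies with $p=2$. We claim that
$$\mathbb P(\tilde v\ge d-\eta)\le C\sqrt\eta/g\qquad(0<\eta\le(d-1)/2).\tag{13}$$

For $\eta>1/16$ this is Chebyshev's inequality. So let $\eta\le1/16$, and suppose the compact set $E=\{\tilde v\ge d-\eta\}$ contains a point $x_0$. Then $\sum\gamma_h\ge d-1-\eta$, and every $x\in E$ satisfies
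$$\sum_h\gamma_h|e^{i\phi_h}e(hx)-1|^2\le2\eta.$$
The function $|y|_*=(\sum_h\gamma_h|e(hy)-1|^2)^{1/2}$ is subadditive, and it is at most $2\sqrt{2\eta}$ on $E-x_0$.

Let $r=\lfloor(16\eta)^{-1/2}\rfloor$. On the $r$-fold sumset of $E-x_0$ we have $|y|_*^2\le1/2$, and therefore
$$\sum_h\gamma_h\cos2\pi hy=\sum_h\gamma_h-\tfrac12|y|_*^2\ge\tfrac12.$$
By Chebyshev's inequality, this sumset has measure at most $C/g$, which is less than $1$ for large $N$. Raikov's inequality [12] states that $\mathbb P(E_1+E_2)\ge\min(1,\mathbb P(E_1)+\mathbb P(E_2))$ for nonempty compact $E_1,E_2\subset\mathbb T$. It gives $r\,\mathbb P(E)\le C/g$, which proves (13).

Since $\bar\Phi(y)e^{y^2/2}$ is decreasing, $\Psi_t(d-\eta)\le\Psi_t(d)e^{-s\eta}$ with $s=t^2/(2d^2)$. Take $\kappa_1=(d+1)/2<\kappa_2<d$. By (13),
$$\mathbb E[\Psi_t(\tilde v);\,\tilde v>\kappa_1]\le\frac{C\Psi_t(d)}g\int_0^\infty se^{-s\eta}\min(1,\sqrt\eta)\,d\eta\le\frac{C\Psi_t(d)}{g(1+t)}.$$
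Also $\Psi_t(\kappa_2)=O(\Psi_t(d)/(1+t))$. Lemma 8 and (12) complete the proof. ∎

## 5. The examples

### 5.1 Proof of Theorem 1(b)

We take $n_k=2^k+\rho_k$ with integers $1\le\rho_k\le\lceil g_k\rceil$. Since $\rho_k\le k$, we have $n_{k+1}/n_k\ge4/3$.

Choose the $\rho_k$ recursively. At step $k$, for $1\le j<k$, call an integer *$j$-heavy* if it equals $\rho_i-2^j\rho_{i-j}$ for more than $2j^2k/g_k$ indices $i$ with $j<i<k$. There are at most $g_k/(2j^2)$ such integers. Since $\sum_j1/(2j^2)<1$, we can choose $\rho_k$ so that, for every $j$, the number $\rho_k-2^j\rho_{k-j}$ is not $j$-heavy. As $k/g_k$ is nondecreasing, each value of $\rho_i-2^j\rho_{i-j}$ then occurs for at most $1+2j^2N/g_N$ indices $i\le N$.

Fix $a,b$ and consider the equation $an_k-bn_l=h$, excluding the case $a=b$, $h=0$.

* Suppose $a2^k=b2^l$. By symmetry we may assume that $a=2^jb$ and $l=k+j$ with $j\ge1$. Then $h=-b(\rho_l-2^j\rho_{l-j})$, so there are $O_{a,b}(N/g_N)$ such solutions.
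* Suppose $a2^k\ne b2^l$. Then $|a2^k-b2^l|\asymp_{a,b}2^{\max(k,l)}$: this is clear for large $|k-l|$, and otherwise the difference is a nonzero multiple of $2^{\min(k,l)}$. So $|h|\asymp_{a,b}2^{\max(k,l)}$ once $\max(k,l)$ is large. Since each index determines the other, there are $O_{a,b}(1)$ such solutions.

Thus $L(N,a,b)=O_{a,b}(N/g_N)$.

Next let $0\le i,j<d$ and $k\ne l$. If $i+k\ne j+l$, then $|2^{i+k}-2^{j+l}|\ge2^{\max(k,l)-1}$, while $\frac12\min(n_k,n_l)\le2^{\max(k,l)-2}+\max(k,l)$. So, with finitely many exceptions, $(k,l,2^i,2^j)$ is a resonance exactly when $i+k=j+l$. Hence
$$v_N(x)=\frac1{dN}\sum_{\substack{k,l\le N,\ 0\le i,j<d\\ i+k=j+l}}\cos\big(2\pi(2^i\rho_k-2^j\rho_l)x\big)+O(1/N).$$
The sum has $d^2N+O(1)$ terms, and its frequencies are $O(g)$. Therefore $v_N(x)\ge d-Cg^2x^2-C/N$.

Fix $1<\kappa_1<\kappa_2<d$ and a large constant $t_0$. For $t_0\le t\le\sqrt H$ and $|x|\le1/(gt)$, we get $v_N(x)\ge d-C/t^2>\kappa_1$. Consequently
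$$\mathbb E[\Psi_t(v_N);\,v_N>\kappa_1]\ge\frac{c\,\Psi_t(d)}{gt}.$$
Lemma 8 applies to $v_N$, by the moment bound in the proof of Theorem 2(a). If $t_0$ is large, the last expression is at least twice the error $O(\Psi_t(\kappa_2)/g)$ in that lemma. This gives the assertion for $t\ge t_0$. For $t<t_0$ it follows from part (a), because then $\Theta_N(t)=O(1/g)$. ∎

### 5.2 Proof of Theorem 2(b)

Since $K<K_q(f)$ and $\mathcal V_\nu$ is continuous, we can choose

* positive integers $\nu_1<\dots<\nu_M$ with ratios greater than some $q_0\in(q,q+1)$,
* a rational point $\theta=(p_1/Q,\dots,p_M/Q)$ with integers $p_j\ge0$, $Q\ge1$,
* a number $\delta>0$,

such that $\mathcal V_\nu\ge(K+\delta)M$ on the $\delta$-neighbourhood of $\theta$.

Recursively, let $\rho_i$ be an element of $\{1,\dots,\lceil g_i\rceil\}$ that occurs least often among $\rho_1,\dots,\rho_{i-1}$. Then each value occurs at most $1+N/g_N\le2N/g_N$ times among $\rho_1,\dots,\rho_N$.

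Define the $i$-th block of the sequence by
$$n_{(i-1)M+j}=P_i\nu_j+T_i(p_j+Q\rho_i),\qquad1\le j\le M.$$
Here $T_i=1$. In Section 6 we use other positive integers $T_i$, determined by earlier blocks.

Let $B_i$ be the largest element of the earlier blocks, with $B_1=1$. Choose the integer $P_i$ so large that the following conditions hold.

1. We have $P_i\ge(q+i)B_i$, and the ratios within block $i$ are at least $q_0$.
2. Suppose that $1\le a,b\le B_i$, that $\max(k,l)$ lies in block $i$, and that $|an_k-bn_l|\le B_i^2$. Then both $k$ and $l$ lie in block $i$, at positions $j,j'$ with $a\nu_j=b\nu_{j'}$.
3. Let $k,l$ lie in block $i$ at positions $j,j'$, and let $0<|a|,|b|\le i$. If $a\nu_j=b\nu_{j'}$, then $(k,l,a,b)$ is a resonance. Otherwise $|an_k-bn_l|>iB_i$.

This is possible because each of the finitely many differences involved either is independent of $P_i$ or tends to infinity in absolute value with $P_i$. The first case occurs exactly when both indices lie in block $i$ and $a\nu_j=b\nu_{j'}$. By condition 1, $(n_k)\in\mathcal L_q$.

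*Counting solutions.* Fix $a,b,h$, excluding $a=b$, $h=0$. We may assume $\gcd(a,b)=1$. The solutions of $an_k-bn_l=h$ can be ordered so that both coordinates increase strictly.

Suppose $(k_1,l_1)$ and $(k_2,l_2)$ are the first two, and put $B=n_{\max(k_2,l_2)}$. From $a(n_{k_2}-n_{k_1})=b(n_{l_2}-n_{l_1})$ we get $a,b\le B$, and hence $|h|\le B^2$. All but at most $M+2$ solutions have $\max(k,l)$ in a block $i$ with $B_i\ge B$. For these, condition 2 gives $a\nu_j=b\nu_{j'}$ and
$$h=T_i\big(ap_j-bp_{j'}+(a-b)Q\rho_i\big).\tag{14}$$
If $a=b$, then $j=j'$ and $h=0$, which is excluded. So $j$, $j'$ and $T_i$ determine $\rho_i$. With $T_i=1$ this gives, for all $a,b$,
$$L(N,a,b)\le M+2+2M^2N/g_N.$$

*The variance function.* By (3), (5) and conditions 1 and 3, the resonances with $\max(k,l)$ in block $i$ sum to
$$\mathcal V_\nu\Big(\big((p_j+Q\rho_i)T_ix\big)_{j\le M}\Big)+E_i(x)+o(1)\qquad(i\to\infty),$$
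uniformly in $x$. Here $E_i$ collects the resonances inside block $i$ of height at most $i$ with $a\nu_j\ne b\nu_{j'}$. We have $|E_i|\le M^2$ and $\deg E_i\le B_{i+1}$. By condition 3, Lemma 5 applies to the $E_i$.

Let $\|\cdot\|$ denote the distance to $\mathbb Z$, and let $\delta'>0$ be a small constant. If $i\le N$ and $\|T_ix-1/Q\|\le\delta'/g_N$, then the argument of $\mathcal V_\nu$ above is within $\delta$ of $\theta$, because $\rho_i\le2g_N$. Summing over the blocks and applying Lemma 5, we obtain the following statement.

**(∗)** *Let $N$ be large, and let $0\le N'\le N/2$ be a multiple of $M$. Suppose $T_i=T$ on all blocks meeting $(N',N]$. Then the variance function of $(n_k)_{N'<k\le N}$ is at least $K$ on the set $\{x:\|Tx-1/Q\|\le\delta'/g_N\}$, apart from a set of measure $O(e^{-cN})$.*

With $N'=0$ and $T=1$, this gives $\mathbb P(v_N\ge K)\ge\delta'/g$. By Theorem 4, $\mathbb P(S_N\ge t\sqrt N)\ge c\,\Psi_t(K)/g$ for $1\le t\le\sqrt H$. The error $e^{-H}$ is absorbed because $\Psi_t(K)/g\ge\bar\Phi(\sqrt H)/N$. Now use (12). ∎

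## 6. Proof of Theorem 3

Assume the hypothesis of (a). Increasing $q$ slightly does not increase $K_q(f)$, so in proving (a) we may assume $K_*:=K_q(f)<\infty$.

For every $\eta>0$,
$$\mathbb P(|v_N-1|>\eta)=O_\eta\big((\log N)^{-\gamma}\big).\tag{15}$$
To see this, use (4) to discard all heights above a constant, at uniform cost $\eta/2$. The remaining off-diagonal part has Fourier coefficients $O_\eta((\log N)^{-\gamma})$ with bounded $\ell^1$ norm, so Chebyshev's inequality applies. The same bound holds for the variance function of $(n_k)_{N'<k\le N}$ if $N'\le N/2$.

**The upper bound.** Fix $\Lambda>\max(1,(1-\gamma)K_*)$, $0<\eta<\Lambda-1$ and $\beta>1$. Put $N_j=\lceil\beta^j\rceil$. By (15) and Theorem 4 with the version $\min(v_N,K_*)$,
$$\mathbb P\big(S_{N_j}\ge\sqrt{2\Lambda N_j\log j}\big)=O\big(j^{-\Lambda/(1+\eta)}+j^{-\gamma-\Lambda/K_*}\big).$$
This is summable.

To fill the gaps, let $2^u\le N_{j+1}-N_j<2^{u+1}$. Each interval $(N_j,N]$ with $N\le N_{j+1}$ is a disjoint union of intervals $N_j+(r2^i,(r+1)2^i]$, at most one for each $i\le u$, with $0\le r<2^{u-i+1}$. Since $f$ is bounded, those with $i<u/3$ contribute $O(2^{u/3})$ to $S_N-S_{N_j}$.

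The variance functions of all runs of consecutive terms are bounded by one constant $C_0$. By Theorem 4, the sum over a given interval of length $2^i$ exceeds $2^{i/2}\sqrt{2C_0(2\log j+u-i)}$ with probability
$$O\big(j^{-2}e^{-(u-i)}+\exp(-2^{i/60})\big).$$
These probabilities are summable over $r$, $i\ge u/3$ and $j$. By Borel–Cantelli, almost everywhere for large $j$,
$$\max_{N_j\le N\le N_{j+1}}(S_N-S_{N_j})\le C\sqrt{(\beta-1)N_j\log j},$$
with $C$ independent of $\beta$. Since $\log\log N_j\sim\log j$, letting $\beta\downarrow1$ gives $\ell\le\sqrt\Lambda$ a.e. This proves the upper bound in (a). It applies equally to $-f$.

**A criterion for lower bounds.** Now let $\beta\ge4$ be an integer, $N_j=\beta^j$, $\Lambda>0$ and $t_j=\sqrt{2\Lambda\log j}$. Let $S^{(j)}$ and $v^{(j)}$ be the sum and the variance function of the run $2N_{j-1}<k\le N_j$. Its length is $M_j=(1-2/\beta)N_j$.

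Let $\tau_j$ be the largest power of $2$ not exceeding $n_{2N_j}$, and let $\mathcal F_j$ be generated by the dyadic intervals of length $1/\tau_j$. Put
$$\bar S^{(j)}=\mathbb E[S^{(j)}\mid\mathcal F_j],\qquad A_j=\{\bar S^{(j)}\ge t_j\sqrt{M_j}-1\},\qquad\psi_j=\mathbb E[\Psi_{t_j}(v^{(j)})\mid\mathcal F_{j-1}].$$
Truncate $f$ at degree $y=q_0^{N_j/2}$. The truncation has derivative $O(y^{3/2})$, so
$$\|S^{(j)}-\bar S^{(j)}\|_2\le CN_j\big(y^{-\alpha}+y^{3/2}q_0^{-N_j}\big)=O(e^{-cN_j}).$$

Every $A\in\mathcal F_{j-1}$ is a union of at most $n_{2N_{j-1}}$ intervals. So Theorem 4 gives, for large $j$ and uniformly in such $A$,
$$\mathbb P(A\cap A_j)\ge\tfrac12\int_A\psi_j-O(j^{-2}).$$
Choosing $A=\{\mathbb P(A_j\mid\mathcal F_{j-1})<\psi_j/2\}$ shows that
$$\sum_j\mathbb E\big(\psi_j/2-\mathbb P(A_j\mid\mathcal F_{j-1})\big)^+<\infty.$$
By Lévy's conditional Borel–Cantelli lemma, almost every $x$ with $\sum_j\psi_j(x)=\infty$ lies in infinitely many $A_j$.

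Almost everywhere, for large $j$, we have $|S^{(j)}-\bar S^{(j)}|\le1$. The upper bound also gives $|S_{2N_{j-1}}|\le C\sqrt{N_j\log j/\beta}$. Therefore
$$\sum_j\psi_j=\infty\ \text{ a.e.}\quad\Longrightarrow\quad\ell\ge\sqrt{\Lambda(1-2/\beta)}-C\beta^{-1/2}\ \text{ a.e.},\tag{16}$$
where $C$ depends only on $f$ and $q_0$.

**The lower bound in (a).** Let $\Lambda<\Lambda'<1$. For large $j$ we have $\Psi_{t_j}(\Lambda')\ge1/j$, so
$$\psi_j\ge j^{-1}\big(1-\mathbb P(v^{(j)}<\Lambda'\mid\mathcal F_{j-1})\big).$$
By (15), $\sum_jj^{-1}\mathbb P(v^{(j)}<\Lambda')<\infty$. Hence $\sum\psi_j=\infty$ a.e. Let $\beta\to\infty$ and $\Lambda\uparrow1$ in (16).

**Part (b).** Choose $K'$ and $\Lambda$ with $K<K'<K_q(f)$ and $(1-\gamma)K<\Lambda<(1-\gamma)K'$. Use the construction of Section 5.2 with $K'$ in place of $K$ and $g_N=(1+\log N)^\gamma$. Its gap constant $q_0$ does not depend on the $T_i$. So we can fix a multiple $\beta$ of $M$ so large that the lower bound in (16) is at least $\sqrt{(1-\gamma)K}$.

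Set $T_i=1$ on the blocks in $[1,2N_1]$, and $T_i=\tau_{j-1}$ on the blocks in $(2N_{j-1},2N_j]$ for $j\ge2$. Applying (14) to each of these ranges separately gives
$$L(N,a,b)=O\Big(1+\sum_{j:\,2N_{j-1}<N}\frac{N_j}{g_{N_j}}\Big)=O(N/g_N).$$
So the sequence satisfies the hypothesis of (a), and (16) applies.

The set $\{x:\|\tau_{j-1}x-1/Q\|\le\delta'/g_{N_j}\}$ has period $1/\tau_{j-1}$, so it is independent of $\mathcal F_{j-1}$. Its measure is $\asymp j^{-\gamma}$. By (∗),
$$\psi_j\ge cj^{-\gamma}\Psi_{t_j}(K')-\zeta_j,\qquad\text{where }\zeta_j\ge0\text{ and }\sum_j\mathbb E\zeta_j<\infty.$$
Since $\gamma+\Lambda/K'<1$, (12) shows that $\sum\psi_j=\infty$ a.e. Now (16) completes the proof. ∎
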